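\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathbb L}}
\newcommand\F{{\mathcal F}}
\newcommand\M{{\mathcal M}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Comment}{Comment}[section]

\begin{document}
\title{Sharp transportation bounds in the conditional central limit theorem under second order dependence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a stationary real sequence and any $p>1$, we bound the transportation cost of order $p$ between the conditional law of the normalized sum and its Gaussian limit. The assumptions concern only the conditional expectations of $X_i$ and $X_iX_j$, the variables may be unbounded, and the constant depends on $p$ alone. For bounded variables and $p=2$ the bound is $n^{-1}(1+\sum_k(k^2\wedge n)\theta(k))$, where $\theta$ is a second order dependence coefficient. It contains both estimates of Dedecker, Merlev\`ede and Rio, and gives the rate $1/n$ without their conditions of order three and four. We prove that it is the exact worst-case order, and that the inequality fails for $p=1$.

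\smallskip
\noindent{\it MSC2020 subject classifications:} 60F05; 60E15; 60G10.
\end{abstract}

\section{Introduction}

Let $T$ be an invertible, bimeasurable and measure preserving map of a probability space, and let $\F_0$ be a $\sigma$-algebra such that $\F_k=T^{-k}\F_0$ is nondecreasing in $k$. We write $\E_k=\E(\cdot|\F_k)$, and $Z_k=Z_0\circ T^k$ for a random variable $Z_0$. Let $X_0$ be $\F_0$-measurable, centered and square integrable. Put $S_n=X_1+\dots+X_n$ and $\sigma^2=\sum_{k\in\Z}\E(X_0X_k)$, and let $G_v$ be the law ${\mathcal N}(0,v)$. For laws $\mu,\nu$ on $\R$ and $p\ge1$, the transportation cost $W_p^p(\mu,\nu)$ is the infimum of $\E|U-V|^p$ over the pairs $(U,V)$ with marginals $\mu$ and $\nu$. We study the conditional cost
\[
{\mathcal C}_p(n)=\E\big(W_p^p(P_{S_n/\sqrt n\,|\F_0},G_{\sigma^2})\big),
\]
which dominates $W_p^p(P_{S_n/\sqrt n},G_{\sigma^2})$.

For iid variables, Rio \cite{Rio09} (for $p\le2$) and Bobkov \cite{Bob18} (for $p>2$) proved that
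\begin{equation}\label{iid}
{\mathcal C}_p(n)\le C_p\,n^{-p/2}\sigma^{-2}\,\E|X_0|^{p+2}.
\end{equation}
For bounded dependent variables, Dedecker, Merlev\`ede and Rio \cite{DMR23} use coefficients $\theta_{X,j,j}(k)$, defined as the supremum of $\|\E_0(Z)-\E(Z)\|_1$ over the monomials $Z$ of degree at most $j$ in $(X_i)_{i\ge k}$. The one of order two is
\[
\theta(k):=\theta_{X,2,2}(k)=\sup_{j\ge i\ge k}\max\big(\|\E_0(X_i)\|_1,\ \|\E_0(X_iX_j)-\E(X_iX_j)\|_1\big).
\]
Their Theorem 2.1 consists of the two estimates
\begin{align}
{\mathcal C}_2(n)&\ll n^{-1/2}\Big(1+\sum_{k\ge1}(k\wedge\sqrt n)\,\theta(k)\Big),\label{olda}\\
{\mathcal C}_2(n)&\ll n^{-1}\Big(1+\sum_{k\ge1}k(k\wedge\sqrt n)\,\theta_{X,4,4}(k)\Big).\label{oldb}
\end{align}
Thus second order information yields at best $n^{-1/2}$, and the rate $n^{-1}$ is reached under the fourth order condition $\sum k^2\theta_{X,4,4}(k)<\infty$.

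Other works concern the unconditional distance. The rate $W_p=O(n^{-1/2})$ was obtained by Liu and Austern \cite{LA} for polynomially mixing fields with more than $p+2$ moments, and by Jirak \cite{Jir} for $p\ge2$ and functions of iid sequences with $p+2$ moments, under a sharp coupling condition. Hafouta and Lepp\"anen \cite{HL} obtain it for $p=2$ under functional correlation bounds, $\phi$-mixing or $\psi$-mixing. Markov chains are treated in \cite{ZX}. All these assumptions constrain more than the first two conditional moments. Under conditions on these two moments only, the bounds of \cite{DR08,DMR09} give at best $n^{-1/2}\log n$ for $W_1$, and the same logarithm appears in the martingale bounds of \cite{FKS} for $W_p$.

We show that second order information is enough for the optimal rate, and we determine what it gives at every level of dependence. For bounded variables, Theorem \ref{main} yields
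\begin{equation}\label{new2}
{\mathcal C}_2(n)\ll n^{-1}\Big(1+\sum_{k\ge1}(k^2\wedge n)\,\theta(k)\Big).
\end{equation}
Since $k^2\wedge n=(k\wedge\sqrt n)^2$, this implies both \eqref{olda} and \eqref{oldb}. Theorem \ref{main} itself covers unbounded variables and every $p>1$, and it contains \eqref{iid} for these $p$. Theorem \ref{lower} gives a matching lower bound, and Proposition \ref{pone} shows that $p=1$ has to be excluded.

The proof in \cite{DMR23} matches the third moment of $S_n$, which is impossible under our assumptions. We use instead that the conditional distance is subadditive in $n$, so that it suffices to bound its Ces\`aro means. When the Lindeberg expansions for all the horizons $k\le n$ are added, the third order terms form a parabolic singular integral of the optimal displacements. By maximal regularity \cite{Lam,Mey}, this integral is controlled by the transportation costs themselves, and it can be absorbed in the left-hand side. The other tools are known. We use Gordin's martingale approximation \cite{Gor} and the conditional quantile coupling, as in \cite{MR12}. Our test functions are a variant of those of \cite{Rio09}, based on Minty's parametrization of monotone sets \cite{Min}. An absorption argument for $W_2$ appears in \cite{Fa19}.

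The results are stated in Section \ref{s2} and illustrated in Section \ref{s3}. Section \ref{s4} contains the proofs, except for an estimate on the heat semigroup given in Section \ref{s5}. The notation $a_n\ll b_n$ means $a_n\le Cb_n$ with $C$ independent of the index, and $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $p$. Throughout, $r=\max(p,2)$.

\section{Transportation costs in the conditional CLT}\label{s2}

For a real random variable $Z$, let $Q_Z(u)=\inf\{t\ge0:\PP(|Z|>t)\le u\}$.

\begin{Definition}
Let $Q\ge Q_{X_0}$ be a nonincreasing function on $(0,1)$ and let $1=\alpha_0\ge\alpha_1\ge\dots\ge0$. The pair $(Q,\alpha)$ is \emph{admissible} if, for all $j\ge k\ge1$,
\[
\|\E_0(X_k)\|_1\le\int_0^{\alpha_k}Q\,du
\quad\text{and}\quad
\|\E_0(X_kX_j)-\E(X_kX_j)\|_1\le\int_0^{\alpha_k}Q^2\,du .
\]
As in \cite{Rio17}, we set $\alpha^{-1}(u)=\sum_{k\ge0}\one_{u<\alpha_k}$ and $R=\alpha^{-1}Q$.
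\end{Definition}

\begin{Theorem}\label{main}
Let $(Q,\alpha)$ be admissible with $\int_0^1RQ\,du<\infty$. Then the series defining $\sigma^2$ converges absolutely. If $\sigma>0$, then for all $p>1$ and $n\ge1$,
\begin{equation}\label{mainineq}
{\mathcal C}_p(n)\le\frac{C_p}{\sigma^2\,n^{p/2}}\int_0^1Q\,R^{\,r-1}\,\big(R\wedge\sigma\sqrt n\big)^{p\wedge2}\,du ,
\end{equation}
where $C_p$ depends only on $p$. In particular ${\mathcal C}_p(n)\le C_p\,\sigma^{-2}n^{-p/2}\int_0^1R^{p+1}Q\,du$.
\end{Theorem}

If $|X_0|\le M$, the constant $Q=2(M\vee1)$ and $\alpha_k=\theta(k)\wedge1$, $k\ge1$, form an admissible pair. Hence the following holds.

\begin{Corollary}\label{bounded}
Assume that $X_0$ is bounded, $\sum\theta(k)<\infty$ and $\sigma>0$. For any $p>1$,
\[
{\mathcal C}_p(n)\ll n^{-p/2}\Big(1+\sum_{k\ge1}k^{r-2}(k\wedge\sqrt n)^{p\wedge2}\,\theta(k)\Big).
\]
In particular ${\mathcal C}_p(n)\ll n^{-p/2}$ if $\sum k^p\theta(k)<\infty$.
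\end{Corollary}

\begin{Comment}
For $p=2$ this is \eqref{new2}. That bound also holds when $\sigma=0$, because then $n\,{\mathcal C}_2(n)=\E(S_n^2)\le2M\sum(k\wedge n)\theta(k)$. If $\theta(k)\ll k^{-a}$, we get ${\mathcal C}_2(n)\ll n^{-(a-1)/2}$ for all $1<a<3$ and ${\mathcal C}_2(n)\ll n^{-1}$ for $a>3$. Under the same assumption, \eqref{olda} gives $n^{-1/2}\log n$ for $a=2$ and $n^{-1/2}$ for every $a>2$.
\end{Comment}

The next result shows that Corollary \ref{bounded} cannot be improved, even by a slowly varying factor or along a subsequence.

\begin{Theorem}\label{lower}
Let $p>1$ and let $(\theta_k)_{k\ge1}$ be positive and nonincreasing, with
\begin{equation}\label{reg}
\sum_{j\ge k}j^{r-2}\theta_j\ll k^{r-1}\theta_k .
\end{equation}
There is a bounded centered stationary sequence with $\sigma^2=1$ such that, for $\F_0=\sigma(X_i,i\le0)$,
\[
\theta(k)\ll\theta_k\quad\text{and}\quad
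{\mathcal C}_p(n)\gg n^{-p/2}\Big(1+\sum_{k\ge1}k^{r-2}(k\wedge\sqrt n)^{p\wedge2}\,\theta_k\Big).
\]
It is a function of an irreducible, aperiodic and positive recurrent countable Markov chain.
\end{Theorem}

\begin{Comment}
Condition \eqref{reg} holds for sequences that are regularly varying with index $-a$, $a>r-1$. Among the sequences satisfying \eqref{reg}, the assumption $\theta(k)\ll\theta_k$ guarantees the iid rate if and only if $\sum k^p\theta_k<\infty$. This optimality concerns the conditional cost and the class defined by $\theta$. We make no such claim for smaller classes. For $p>2$, our bound is finite only when $\int_0^1R^{p-1}Q\,du<\infty$.
\end{Comment}

If $\E_0(X_1)=0$ and $\E_0(X_1^2)=\sigma^2$, one may take $Q=Q_{X_0}$ and $\alpha_k=0$ for $k\ge1$, and \eqref{mainineq} gives \eqref{iid}. This case already shows that the range $p>1$ is the right one.

\begin{Proposition}\label{pone}
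For every $C>0$ there are a stationary sequence in $\LL^3$ with $\E_0(X_1)=0$ and $\E_0(X_1^2)=1$, and an integer $n$, such that ${\mathcal C}_1(n)\ge Cn^{-1/2}\,\E|X_0|^3$.
\end{Proposition}

\section{Examples}\label{s3}

\subsection{Strongly mixing sequences}

For $k\ge1$, let $\alpha_k=\sup_{j\ge i\ge k}\alpha(\F_0,\sigma(X_i,X_j))$, where $\alpha(\cdot,\cdot)$ is Rosenblatt's coefficient. By Rio's covariance inequality \cite[Theorem 1.1]{Rio17}, the pair $(4Q_{X_0},\alpha)$ is admissible. Hence, if $\sigma>0$ and $p>1$,
\[
\sum_{k\ge0}(k+1)^p\int_0^{\alpha_k}Q_{X_0}^{p+2}\,du<\infty
\quad\Longrightarrow\quad{\mathcal C}_p(n)\ll n^{-p/2}.
\]
Two indices in the future are enough, however large $p$ is.

\subsection{Intermittent maps}

Consider the centered Birkhoff sums of a function of bounded variation under the Liverani--Saussol--Vaienti map with parameter $\gamma<1/2$, endowed with its absolutely continuous invariant probability. They have the law of the partial sums of a function of the associated Markov chain, for which $\theta(k)\ll k^{1-1/\gamma}$ (see \cite[Proposition 1.17]{DGM10} and \cite[Section 3.2]{DMR23}). If $\sigma>0$, Corollary \ref{bounded} gives
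\[
W_p(P_{S_n/\sqrt n},G_{\sigma^2})\ll
\begin{cases}n^{-1/2}&\text{if }\gamma<1/(p+2),\\
n^{-(1-2\gamma)/(2p\gamma)}&\text{if }1/(p+2)<\gamma<1/r.\end{cases}
\]

\subsection{Linear processes with persistent skewness}

Let $X_k=\sum_{j\ge0}a_j\eps_{k-j}$, where $\sum|a_j|<\infty$ and the $\eps_k$ are bounded stationary martingale differences with $\E_0(\eps_1^2)=1$. The conditional covariances given $\F_0$ are deterministic, so $\theta(k)\ll(\sum_{j\ge k}a_j^2)^{1/2}$. Nothing is required of $\E_{k-1}(\eps_k^3)$, which may for instance be driven by an irrational rotation. Then $\theta_{X,4,4}(k)$ need not tend to zero, while \eqref{new2} still applies.

\section{Proofs}\label{s4}

Let $(B_t)$ be a standard Brownian motion independent of all the other variables, and let $\Pi_tf(x)=\E f(x+B_t)$, the expectation being over $B$ only. Differentiating the Gaussian kernel and applying H\"older's inequality, we have for $j\ge0$ and $c>1$
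\begin{equation}\label{heat}
|(\Pi_tf)^{(j)}|\le C_{j,c}\,t^{-j/2}\,(\Pi_t|f|^c)^{1/c}.
\end{equation}

\subsection{A bound for martingales}

In the next statement, $h^{(m)}$ is an approximate solution, of size $m$, of the Poisson equation for $d^2-1$.

\begin{Proposition}\label{mart}
Let $p>1$ and $n\ge1$. Let $(d_k)$ be stationary martingale differences in $\LL^r$ and $M_k=d_1+\dots+d_k$. Let $\ell_0\ge1$ and $h_0^{(m)}$, $m\ge0$, be $\F_0$-measurable with $|h_0^{(m)}|\le2m$. Assume that
\begin{gather}
\big\|\E_0\big(d_1^2-1+h_1^{(m)}-h_0^{(m)}\big)\big\|_1+\E\big(d_1^2\one_{4d_1^2\ge m}\big)\le\rho_m\qquad(m\ge1),\label{H1}\\
|h_0^{(m)}-h_0^{(m-1)}|\le2\,\one_{\ell_0^2\ge m},\qquad
\PP\Big(\max_{0\le i\le m}4\ell_i^2\ge m\Big)\le\rho_m\qquad(1\le m\le n).\label{H2}
\end{gather}
Then $\E\big(W_p^p(P_{M_n|\F_0},G_n)\big)\lesssim\Theta$, where
\[
\Theta=\sum_{m=1}^nm^{p/2-1}\rho_m+\one_{p\le2}\,n^{p/2}\rho_n+\one_{p>2}\,n\sum_{m>n}m^{p/2-2}\rho_m .
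\]
\end{Proposition}

Note that $\Theta\ge\rho_1\ge1$. Set $w_i^{(m)}=1+d_i^2+m^{-1}(h_i^{(m)}-h_{i-1}^{(m)})^2$.

\begin{Lemma}\label{stop}
Let $a,b$ be integers with $0\le b-a\le m$, let $\tau$ be a stopping time with values in $[a,b]$, and let ${\mathcal E}$ be an event such that $\{\tau<b\}\subset{\mathcal E}\cup\{|M_b-M_\tau|\ge4\sqrt m\}$. Then
\[
\E\sum_{\tau<i\le b}w_i^{(m)}\lesssim m\,\PP({\mathcal E})+(b-a)\rho_m .
\]
\end{Lemma}

\begin{proof}
Write $h=h^{(m)}$, $\pi=\PP(\tau<b)$ and $V=\E(M_b-M_\tau)^2=\E\sum_{\tau<i\le b}d_i^2$. By \eqref{H1}, $V\le5m\pi+(b-a)\rho_m$. By Markov's inequality, $m\pi\le m\PP({\mathcal E})+V/16$. So $V$ and $m\pi$ satisfy the announced bound. Finally
\[
\sum_{\tau<i\le b}(h_i-h_{i-1})^2=h_b^2-h_\tau^2-2\sum_{\tau<i\le b}h_{i-1}(h_i-h_{i-1}),
\]
and by \eqref{H1} the mean of this sum is at most $4m^2\pi+4m(m\pi+V+(b-a)\rho_m)$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{mart}.}

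\smallskip
\noindent{\it Step 1. Averaging over the horizon, and test functions.}
Let $F$ be the conditional distribution function of $M_k$ given $\F_0$. Put $U=F(M_k-)+U'(F(M_k)-F(M_k-))$, where $U'$ is an auxiliary independent uniform variable. Then $U$ is uniform and independent of $\F_0$, and $M_k=F^{-1}(U)$. With $\Phi$ the standard normal distribution function, set $N_k=\sqrt k\,\Phi^{-1}(U)$, $D_k=M_k-N_k$ and $N_0=D_0=0$. The quantile coupling being optimal, $\E|D_k|^p=\E(W_p^p(P_{M_k|\F_0},G_k))$. Let
\[
A=\sum_{k=1}^n\E|D_k|^p<\infty .
\]
The same construction for $M_n-M_k$ given $\F_k$, with a new auxiliary variable, gives a Gaussian variable $N'$ independent of $\F_k\vee\sigma(N_k)$. So $N_k+N'$ has law $G_n$ and is independent of $\F_0$, and by stationarity $\|D_n\|_p\le\|D_k\|_p+\|D_{n-k}\|_p$. Averaging over $k$ gives $\E|D_n|^p\le2^pA/n$. It is therefore enough to prove that $A\lesssim n\Theta$.

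The functions $s_\pm=(F^{-1}\pm\sqrt k\,\Phi^{-1})/2$ are left continuous and satisfy $|s_-(u)-s_-(u')|\le|s_+(u)-s_+(u')|$. Hence
\[
\phi_k(x)=\inf_{u\in(0,1)\cap{\mathbb Q}}\{s_-(u)+|x-s_+(u)|\}
\]
is $\F_0$-measurable and $1$-Lipschitz in $x$, and $\phi_k((M_k+N_k)/2)=D_k/2$. Let $\Gamma(z)={\rm sign}(z)|z|^{p-1}$ and $f_k(x)=\int_0^x\Gamma(\phi_k(z))\,dz$. The Lipschitz property gives
\begin{equation}\label{test}
|\phi_k(M_k)|\vee|\phi_k(N_k)|\le|D_k|,\qquad f_k(M_k)-f_k(N_k)\ge2\int_0^{|D_k|/2}t^{p-1}dt .
\end{equation}
In particular $\phi_k(0)\in\LL^p$, all the expectations below exist, and
\begin{equation}\label{dual}
A\lesssim\sum_{k=1}^n\E\big(f_k(M_k)-\Pi_kf_k(0)\big).
\end{equation}

\noindent{\it Step 2. Removing large displacements near the horizon.}
Fix a smooth even function $\zeta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and let $K\ge16$. In this step the implied constants do not depend on $K$. For real $m>0$ define $f_{k,m}$ by $f_{k,m}(0)=0$ and
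\[
f_{k,m}'=\Gamma(\phi_k)\,\zeta\big(\phi_k/(K\sqrt m)\big).
\]
Then $m\,\partial_mf'_{k,m}=(K\sqrt m)^{p-1}\omega(\phi_k/(K\sqrt m))$, where $\omega$ is smooth and supported in $\{1\le|t|\le2\}$. So $\delta_{k,m}=f_{k,m+1}-f_{k,m}$ satisfies, for $m\ge1$ and almost everywhere,
\begin{equation}\label{delta}
|\delta_{k,m}''|\lesssim m^{-1}(K\sqrt m)^{p-2}\,\one_{|\phi_k|\ge K\sqrt m}.
\end{equation}
We write $f_k=f_{k,1}+\sum_{m\ge1}\delta_{k,m}$ and apply Lindeberg's telescoping to each term, leaving out the last $m\wedge k$ steps for $\delta_{k,m}$. By dominated convergence, the $k$-th term in \eqref{dual} equals $I_k+I_k'$, where
\begin{align*}
I_k&=\sum_{m=1}^k\E\big(\Pi_{m-1}f_{k,m}(M_{k-m+1})-\Pi_mf_{k,m}(M_{k-m})\big),\\
I'_k&=\sum_{m\ge1}\E\big(\delta_{k,m}(M_k)-\Pi_{m\wedge k}\,\delta_{k,m}(M_{(k-m)_+})\big).
\end{align*}

Let $y=K\sqrt m$, $j=m\wedge k$ and $a=k-j$. Let $\delta$ be a multiple of $\delta_{k,m}$ such that $|\delta''|\le\one_{|\phi_k|\ge y}$. By Taylor's formula and the martingale property,
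\[
|\E(\delta(M_k)-\delta(M_a))|\le\sum_{a<i\le k}\E\big(d_i^2(\one_{|\phi_k(M_{i-1})|\ge y/2}+\one_{|d_i|\ge y/2})\big)\lesssim m\PP(|D_k|\ge y/4)+j\rho_m .
\]
For the last bound we applied Lemma \ref{stop} with $b=k$, ${\mathcal E}=\{|\phi_k(M_k)|\ge y/4\}$, and $\tau$ the first $i\ge a$ such that $|\phi_k(M_i)|\ge y/2$, truncated at $k$. On the other hand, since $\PP(|B_j-B_t|\le y/2)\ge1/2$ for $t\le j$,
\[
|\Pi_j\delta-\delta|\le\frac12\int_0^j\Pi_t\one_{|\phi_k|\ge y}\,dt\le j\,\Pi_j\one_{|\phi_k|\ge y/2}.
\]
Moreover $|\phi_k(M_a+B_j)|\le|\phi_k(N_a+B_j)|+|D_a|$, and $\phi_k(N_a+B_j)$ has the law of $\phi_k(N_k)$. Altogether,
\begin{equation}\label{block}
|\E(\delta(M_k)-\Pi_j\delta(M_a))|\lesssim m\PP(|D_k|\ge y/4)+m\PP(|D_a|\ge y/4)+j\rho_m .
\end{equation}

If $p>2$ we use \eqref{delta} and \eqref{block} for all $m$. If $p\le2$ we use them for $m<n$, and we group the remaining terms into $f_k-f_{k,n}$. The second derivative of this function is $O((K\sqrt n)^{p-2})\one_{|\phi_k|\ge K\sqrt n}$, so the proof of \eqref{block} applies to it with $m=n$. Since $\sum_m(K\sqrt m)^{p-2}\one_{K\sqrt m\le4|D|}\lesssim K^{-2}|D|^p$, in both cases
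\[
\sum_{k=1}^n|I_k'|\lesssim K^{-2}A+K^{p-2}n\Theta .
\]
We now fix $K$, depending only on $p$, large enough for \eqref{dual} to give
\begin{equation}\label{AI}
A\lesssim\Big|\sum_{k=1}^nI_k\Big|+n\Theta .
\end{equation}

\noindent{\it Step 3. A majorant for the third derivatives.}
Put $\phi_k=0$ for $k>n$, and fix $s$ with $\max(1,p-1)<s<p$. For integers $i\ge0$ and $m\ge1$ define the $\F_0$-measurable functions
\begin{gather*}
u_{i,m}=\Pi_mf_{i+m,m},\qquad a_{i,m}=\big(\Pi_m(|\phi_{i+m}|\wedge\sqrt m)^s\big)^{1/s},\\
\M_i=\sup_{N\ge1}\Big(\frac1N\sum_{m=1}^Na_{i,m}^s\Big)^{1/s},\qquad
\Psi_i=\sum_{m\ge1}u_{i,m}''',\qquad Y_i=\M_i+|\Psi_i|^{1/(p-1)} .
\end{gather*}
They vanish for $i\ge n$. We have $|f'_{k,\mu}|+\mu|\partial_\mu f'_{k,\mu}|\lesssim(|\phi_k|\wedge\sqrt\mu)^{p-1}$. Apply \eqref{heat} with $c=s/(p-1)$, then Minkowski's inequality and the Lipschitz property of $\phi_k$. For $t,\mu\in[m/2,m]$ and $1\le j\le5$ this gives
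\begin{multline}\label{der}
|(\Pi_tf_{i+m,\mu})^{(j)}(x')|+m\,|\partial_\mu(\Pi_tf_{i+m,\mu})^{(j)}(x')|\\
\lesssim m^{(1-j)/2}\min\big(\sqrt m,\ a_{i,m}(x)+|x-x'|+\sqrt{m-t}\,\big)^{p-1}.
\end{multline}
Derivatives in $t$ are covered too, since $\partial_t\Pi_tf=(\Pi_tf)''/2$. Also $\sum_{m\le N}a_{i,m}^{p-1}\le N\M_i^{p-1}$, so a dyadic decomposition gives
\begin{equation}\label{tail}
\sum_{m>\lambda^2}m^{-3/2}(a_{i,m}+\lambda)^{p-1}\lesssim\lambda^{-1}(\M_i+\lambda)^{p-1}\qquad(\lambda\ge1).
\end{equation}
We shall prove that, for some $C_0\ge1$ depending only on $p$,
\begin{gather}
Y_i(x)\le C_0\big(Y_b(x')+1+|x-x'|+\sqrt{b-i}\,\big)\qquad(b\ge i),\label{Yreg}\\
\sum_{i\ge0}\E\,Y_i(M_i)^p\lesssim A+n.\label{Ymom}
\end{gather}

Let $j=b-i$ and $\lambda=1+|x-x'|+\sqrt j$. We have $a_{i,m}\le\sqrt{2j}$ for $m\le2j$, and $a_{i,m}(x)\le\sqrt2\,a_{b,m-j}(x')+|x-x'|+\|B_j\|_s$ for $m>2j$. Hence $\M_i(x)\lesssim\M_b(x')+\lambda$. For $m>2\lambda^2$, \eqref{der} yields
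\[
|u'''_{i,m}(x)-u'''_{b,m-j}(x')|\lesssim\lambda\,m^{-3/2}(a_{i,m}(x)+\lambda)^{p-1}.
\]
The remaining terms of $\Psi_i$ and $\Psi_b$ contribute at most a multiple of $\sum_{m\le2\lambda^2}m^{(p-3)/2}\lesssim\lambda^{p-1}$. By \eqref{tail}, $|\Psi_i(x)-\Psi_b(x')|\lesssim(\M_i(x)+\lambda)^{p-1}$, and \eqref{Yreg} follows.

To prove \eqref{Ymom}, we first regard the $\phi_k$ as deterministic. Let $\M_i^*\ge\M_i$ be defined like $\M_i$, with $\Pi_m|\phi_{i+m}|^s$ in place of $a_{i,m}^s$. Then
\[
\M_i^*(B_i)^s\le\E\Big(\sup_{N\ge1}\frac1N\sum_{m=1}^N|\phi_{i+m}(B_{i+m})|^s\,\Big|\,B_i\Big).
\]
We apply Jensen's inequality and the discrete Hardy--Littlewood maximal inequality with exponent $p/s$. We also apply Lemma \ref{maxreg}, with $q=p/(p-1)$, to $\Psi_i^*=\sum_m(\Pi_mf_{i+m})'''$. This gives
\begin{equation}\label{star}
\sum_{i\ge0}\E\big(\M_i^*(B_i)^p+|\Psi_i^*(B_i)|^q\big)\lesssim\sum_{k=1}^n\E|\phi_k(B_k)|^p .
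\end{equation}
For any fixed $\beta$ with $(p-2)_+<\beta<s$,
\[
|(f_k-f_{k,m})''|\lesssim|\phi_k|^{p-2}\one_{|\phi_k|\ge\sqrt m}\le m^{(p-2-\beta)/2}|\phi_k|^\beta .
\]
By \eqref{heat}, the indices $m\in[N,2N)$ contribute $O(N^{(p-1-\beta)/2}(\M_i^*)^\beta)$ to $\Psi_i^*-\Psi_i$. Sum over dyadic $N$, taking $\beta<p-1$ if $\sqrt N\le\M_i^*$ and $\beta>p-1$ otherwise. We get $|\Psi_i^*-\Psi_i|\lesssim(\M_i^*)^{p-1}$. Since $N_i$ is independent of $\F_0$, \eqref{star} and \eqref{test} now give $\sum_i\E\,Y_i(N_i)^p\lesssim A$. Then \eqref{Ymom} follows from \eqref{Yreg} with $b=i$.

\smallskip
\noindent{\it Step 4. The Lindeberg expansion.}
Let $0<\eps\le1/(24C_0)$. For $i+m=k\le n$, abbreviate $x=M_i$, $d=d_{i+1}$, $u=u_{i,m}$ and $\Delta^{(m)}=h_{i+1}^{(m)}-h_i^{(m)}$. Put $c_{i,m}=u''(x)h_i^{(m)}$, $c_{k,0}=0$, and
\begin{align*}
U_{i,m}&=\Pi_{m-1}f_{k,m}(x+d)-u(x)-u'(x)d-\tfrac12u''(x)(d^2-1),\\
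V_{i,m}&=\big\{c_{i+1,m-1}-u''(x+d)h_{i+1}^{(m)}\big\}\\
&\qquad+\big\{u''(x+d)-u''(x)-u'''(x)d\big\}h_{i+1}^{(m)}+u'''(x)\,d\,\Delta^{(m)} .
\end{align*}
Then
\begin{multline*}
\Pi_{m-1}f_{k,m}(x+d)-u(x)=U_{i,m}+\tfrac12V_{i,m}+\big(u'(x)+\tfrac12u'''(x)h_i^{(m)}\big)d\\
+\tfrac12u''(x)\big(d^2-1+\Delta^{(m)}\big)+\tfrac12(c_{i,m}-c_{i+1,m-1}).
\end{multline*}
The third term on the right is centered. The mean of the fourth is $O(m^{p/2-1}\rho_m)$, by \eqref{der} and \eqref{H1}. The last one telescopes to $c_{0,k}/2$. As $|h_0^{(k)}|\le2(k\wedge\ell_0^2)$,
\[
|c_{0,k}|\lesssim a_{0,k}(0)^{p-1}(\ell_0\wedge\sqrt n)\le\eps\,a_{0,k}(0)^p+\eps^{1-p}(\ell_0\wedge\sqrt n)^p .
\]
Here $\E\,a_{0,k}(0)^p\le\E|D_k|^p$ by \eqref{test}, and $\E(\ell_0\wedge\sqrt n)^p\lesssim\Theta$ by \eqref{H2}. Therefore
\begin{equation}\label{sumI}
\Big|\sum_{k=1}^nI_k\Big|\lesssim\sum_{i=0}^{n-1}\E\Big|\sum_{m=1}^{n-i}\big(U_{i,m}+\tfrac12V_{i,m}\big)\Big|+\eps A+\eps^{1-p}n\Theta .
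\end{equation}

Let $\lambda_i=\max(\ell_i,\ell_{i+1},|d_{i+1}|,\eps Y_i(M_i))$. We claim that
\begin{equation}\label{claim}
\Big|\sum_{m=1}^{n-i}\big(U_{i,m}+\tfrac12V_{i,m}\big)\Big|\lesssim\eps^{1-p}\sum_{m=1}^nm^{p/2-1}\,w_{i+1}^{(m)}\,\one_{m\le4\lambda_i^2}.
\end{equation}
Write $\lambda=\lambda_i$. By \eqref{der}, $\|u^{(j)}\|_\infty\lesssim m^{(p-j)/2}$ and, for $m\ge2$,
\[
\|\Pi_{m-1}f_{k,m}-u\|_\infty\lesssim m^{p/2-1},\qquad\|u''_{i+1,m-1}-u''\|_\infty\lesssim m^{p/2-2}.
\]
The first of these two bounds also holds for $m=1$, because $f'_{k,1}$ is bounded. With $|h^{(m)}|\le2m$ and $|h^{(m)}-h^{(m-1)}|\le2$, we obtain $|U_{i,m}|+|V_{i,m}|\lesssim m^{p/2-1}w_{i+1}^{(m)}$. This settles the indices $m\le4\lambda^2$.

If there are other indices, then $4\lambda^2<n$. By \eqref{H2}, for $\lfloor\lambda^2\rfloor\le m\le n$ the variables $h_i^{(m)}$ and $h_{i+1}^{(m)}$ do not depend on $m$ and are bounded by $2\lambda^2$. Let $\Delta$ be the common value of $\Delta^{(m)}$ and $w=1+d^2+\Delta^2/\lambda^2$. For $m>4\lambda^2$, Taylor's formula and \eqref{der} give
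\[
U_{i,m}+\tfrac12V_{i,m}=\Big(\frac{d^3}6-\frac d2+\frac{d\Delta}2\Big)u'''_{i,m}(x)+O\Big((1+d^2)\lambda^2m^{-3/2}(a_{i,m}(x)+\lambda)^{p-1}\Big).
\]
The coefficient of $u'''_{i,m}(x)$ does not depend on $m$ and is $O(\lambda w)$. Moreover
\[
\Big|\sum_{m>4\lambda^2}u'''_{i,m}(x)\Big|\lesssim|\Psi_i(x)|+\lambda^{p-1}\lesssim(\lambda/\eps)^{p-1}.
\]
Using \eqref{tail} for the remainders, the indices $m>4\lambda^2$ contribute $O(\eps^{1-p}\lambda^pw)$. Since $\lambda^pw\lesssim\sum_{\lambda^2<m\le4\lambda^2}m^{p/2-1}w_{i+1}^{(m)}$, this proves \eqref{claim}.

\smallskip
\noindent{\it Step 5. Conclusion.}
We show that, for $m\le n$,
\begin{equation}\label{level}
\sum_{i=0}^{n-1}\E\big(w_{i+1}^{(m)}\one_{2\lambda_i\ge\sqrt m}\big)\lesssim n\rho_m+\sum_{b\ge0}\PP\big(4C_0\eps Y_b(M_b)\ge\sqrt m\big).
\end{equation}
There are three contributions. If $2|d_{i+1}|\ge\sqrt m$, then $w_{i+1}^{(m)}\lesssim d_{i+1}^2$, and \eqref{H1} applies.

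Next consider the event where $2|d_{i+1}|<\sqrt m\le2(\ell_i\vee\ell_{i+1})$. On it $w_{i+1}^{(m)}\lesssim m$. Let $\tau$ be the first $i\ge0$ with $2\ell_i\ge\sqrt m$, truncated at $m$. In the sum over $0\le i<m$, the indices $i<\tau-1$ give nothing. The index $\tau-1$ gives $O(m\rho_m)$ by \eqref{H2}. The indices $i\ge\tau$ give $O(m\rho_m)$ by Lemma \ref{stop} with ${\mathcal E}=\{\tau<m\}$. By stationarity, each $i$ contributes $O(\rho_m)$.

Last, for $1\le b\le n+m$, let $\tau$ be the first $i\ge(b-m)_+$ with $2\eps Y_i(M_i)\ge\sqrt m$, truncated at $b$. If $\tau<b$ and $|M_b-M_\tau|<4\sqrt m$, then \eqref{Yreg} and the choice of $\eps$ give $4C_0\eps Y_b(M_b)\ge\sqrt m$. By Lemma \ref{stop},
\[
\sum_{(b-m)_+\le i<b}\E\big(w_{i+1}^{(m)}\one_{2\eps Y_i(M_i)\ge\sqrt m}\big)\lesssim m\,\PP\big(4C_0\eps Y_b(M_b)\ge\sqrt m\big)+m\rho_m .
\]
Each $i<n$ belongs to $m$ of these windows. Summing over $b$ and dividing by $m$ completes the proof of \eqref{level}.

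Multiply \eqref{level} by $m^{p/2-1}$ and sum over $m\le n$. By \eqref{Ymom}, the result is $O(n\Theta+\eps^pA)$. Now \eqref{AI}, \eqref{sumI} and \eqref{claim} give $A\lesssim\eps A+\eps^{1-p}n\Theta$, with a constant independent of $\eps$. Taking $\eps$ small enough, we get $A\lesssim n\Theta$. \qed

\subsection{Proof of Theorem \ref{main}}

For a nonnegative nonincreasing function $H$ on $(0,1)$, write $Z\prec H$ if $\int_0^uQ_Z\le\int_0^uH$ for all $u$. We use the classical properties of this order (see \cite[Chapter 2]{BS}). If $Z\prec H$ and $Z'\prec H'$, then:
\begin{itemize}
\item $Z+Z'\prec H+H'$, $ZZ'\prec HH'$, and every conditional expectation of $Z$ is $\prec H$;
\item $\varphi(|Z|)\prec\varphi(H)$ if $\varphi\ge0$ is convex and nondecreasing;
\item $\E(|Z|\one_{\mathcal E})\le\int_0^{\PP({\mathcal E})}H$ for any event ${\mathcal E}$, and $Z\prec H\one_{(0,a)}$ if $\|Z\|_1\le\int_0^aH$.
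\end{itemize}
Thus $\E_0(X_k)\prec Q\one_{(0,\alpha_k)}$ and $\|X_0\E_0(X_k)\|_1\le\int_0^{\alpha_k}Q^2$, so the series $\sigma^2$ converges absolutely. By homogeneity we assume $\sigma=1$. We may also assume that the integral ${\mathcal I}$ in \eqref{mainineq} is finite. Since $Q$ is bounded below near $0$, $R$ is integrable. Set
\[
g_0=\sum_{k\ge1}\E_0(X_k),\qquad d_1=X_1+g_1-g_0,\qquad\xi_0=X_0^2+2X_0g_0,\qquad J(x)=\int_0^1RQ\,\one_{R>x}\,du .
\]
Then $\E_0(d_1)=0$ and $S_n=M_n+g_0-g_n$. Also $g_0\prec R$, $\xi_0\prec2RQ$ and $\E(\xi_0)=1$. Hence $1\prec2RQ$, and $J(1/2)\ge1/4$ because $Q\le R$.

\smallskip
\noindent{\it Step 1. Consequences of stationarity and convexity.}
Let $Z_0$ be integrable and $\F_0$-measurable. Let $\varphi$ be convex with subgradient $\varphi'$, and ${\mathcal D}_\varphi(z,z')=\varphi(z')-\varphi(z)-\varphi'(z)(z'-z)\ge0$. Then
\begin{equation}\label{conv}
\E\,{\mathcal D}_\varphi(Z_0,Z_j)\le\E\big|\varphi'(Z_0)(Z_0-\E_0Z_j)\big| .
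\end{equation}
For Lipschitz $\varphi$ this follows from $\E\varphi(Z_j)=\E\varphi(Z_0)$. The general case follows by truncating $\varphi'$ and using Fatou's lemma.

For $x>0$, let $\Lambda_Z(x)=\E(|Z_0-\E_0Z_1|\one_{|Z_0|>x})$ and $\chi_x(z)=\max(-x,\min(z,x))$. Applying \eqref{conv} to $(z-x)_+$ and $(-z-x)_+$, we get
\begin{equation}\label{drift}
\|\E_0\varphi(Z_1)-\varphi(Z_0)\|_1\le2\Lambda_Z(x)\quad\text{for }\varphi(z)=(|z|-x)_+\text{ and for }\varphi(z)=z-\chi_x(z).
\end{equation}
Let $\eta(z)=(|z|-x)_+-(|z|-2x)_+$, and let $\tau$ be the first $i\ge0$ with $|Z_i|\ge2x$, truncated at $m$. By \eqref{drift}, $\E\eta(Z_\tau)\le\E\eta(Z_m)+4m\Lambda_Z(x)$. Therefore
\begin{equation}\label{maxi}
\PP\Big(\max_{0\le i\le m}|Z_i|\ge2x\Big)\le\PP(|Z_0|>x)+4mx^{-1}\Lambda_Z(x).
\end{equation}

\noindent{\it Step 2. Estimates on $g$.} For $x>0$,
\begin{equation}\label{gtail}
\PP(|g_0|>2x)\le4J(x),\qquad 2x\Lambda_g(2x)\le\E\big(|g_0\,\E_0X_1|\one_{|g_0|>2x}\big)\le2J(x).
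\end{equation}
The second part follows from $|g_0|\one_{|g_0|>2x}\le2(|g_0|-x)_+\prec2(R-x)_+$. For the first we may assume $J(x)<1/4$. Then $\int RQ\one_{R\le x}>1/4$, so $Q>1/(4x)$ at some point of $\{R\le x\}$, and hence on $\{R>x\}$ by monotonicity. Thus $\PP(|g_0|>2x)\le x^{-1}\int R\one_{R>x}\le4J(x)$.

Let $c\ge2$, $x\ge0$ and $\varphi(z)=(|z|-x)_+^c$. If $\delta=|z'-z|\ge6x$, the segment joining $z$ and $z'$ contains an interval of length $\delta/6$ on which $|t|-x\ge\delta/6$, namely at its endpoint of largest modulus. Taylor's formula then gives ${\mathcal D}_\varphi(z,z')\ge(\delta/6)^c$. Since $g_0-\E_0g_j=\E_0S_j\prec jQ$, \eqref{conv} yields
\begin{equation}\label{gincr}
\E\big(|g_j-g_0|^c\,\one_{|g_j-g_0|\ge6x}\big)\le6^cc\,j\int_0^1QR^{c-1}\one_{R>x}\,du .
\end{equation}
In particular $d_1\in\LL^r$. By \eqref{gtail}, and \eqref{gincr} with $c=r$ and $x=\sqrt n$,
\begin{equation}\label{cob}
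\E|g_n-g_0|^p\lesssim\int_0^{\sqrt n}x^{p-1}J(x)\,dx+n^{1+(p-r)/2}\int_0^1QR^{r-1}\one_{R>\sqrt n}\,du\lesssim{\mathcal I}.
\end{equation}

Put $x_m=\sqrt m/24$. From \eqref{gincr} with $c=2$, $j=1$, and from $Q_{X_0}\le Q\le R$, we get
\begin{equation}\label{dtail}
\E\big(d_1^2\one_{4d_1^2\ge m}\big)\lesssim J(x_m).
\end{equation}
Now take $\varphi(z)=(z^2-m)_+$ and $\varphi'(z)=2z\one_{z^2>m}$. Since $(g_1-g_0)^2=d_1^2-\xi_1+2g_0X_1$,
\[
\E_0(g_1^2\wedge m)-g_0^2\wedge m=\E_0(d_1^2-\xi_1)+\varphi'(g_0)\E_0X_1-\E_0{\mathcal D}_\varphi(g_0,g_1).
\]
By \eqref{conv} and \eqref{gtail},
\begin{equation}\label{gsq}
\big\|\E_0\big(d_1^2-\xi_1-g_1^2\wedge m+g_0^2\wedge m\big)\big\|_1\lesssim J(x_m).
\end{equation}

\noindent{\it Step 3. The Poisson equation for $\xi-1$.}
For $k\ge1$ and $j\ge0$, the norm $\|\E_0(X_kX_{k+j})-\E(X_kX_{k+j})\|_1$ is at most $\int_0^{\alpha_k}Q^2$. Conditioning first on $\F_k$, it is also at most $2\int_0^{\alpha_j}Q^2$. Summing over $j$ gives $\|\E_0\xi_k-1\|_1\le4\int_0^{\alpha_k}RQ$, whence $\E_0\xi_k-1\prec4RQ\one_{(0,\alpha_k)}$.

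Let $u_0$ be the length of the interval $\{R>\sqrt n\}$ and $L=\min\{k\ge1:\alpha_k\le u_0\}$. This integer is finite, because $\alpha_k\to0$, and $\alpha^{-1}$ is bounded if $u_0=0$. Set $v_0=\sum_{k=1}^{L-1}(\E_0\xi_k-1)$. Then $v_0-\E_0v_1=\E_0(\xi_1-\xi_L)$, so that
\begin{equation}\label{v}
\|\E_0(\xi_1-1+v_1-v_0)\|_1\le4J(\sqrt n),\qquad1+|v_0-\E_0v_1|\prec6RQ .
\end{equation}
Moreover $v_0\prec H:=4RQ\min(\alpha^{-1},L-1)$, and $H\le4R^2$. For $m\le n$ define
\[
\bar\rho_m=m^{-1/2}\int_0^1RQ\,(R\wedge\sqrt n)\,\one_{R>x_m}\,du\ \ge\ J(x_m)/24 .
\]
We claim that, with $\pi=\PP(|v_0|>m/16)$,
\begin{equation}\label{vtail}
\pi+\Lambda_v(m/16)\lesssim\bar\rho_m .
\end{equation}
Let $\bar Q$ be the supremum of $Q$ on $\{R\le x_m\}$, or $0$ if this set is empty. By \eqref{v}, the left-hand side of \eqref{vtail} is at most $6\int_0^\pi RQ\le6J(x_m)+6\pi x_m\bar Q$. Since $H\le m/32$ on $\{R\le x_m\}$, we have $\pi\le32m^{-1}\int H\one_{R>x_m}$. So it suffices to check that $\bar Q\min(\alpha^{-1},L-1)\le R\wedge\sqrt n$ on $\{R>x_m\}$.

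On that set $\bar Q\le Q$, which gives the bound $R$. For the bound $\sqrt n$, let $L\ge2$ and $R(u)\le x_m$. As $\alpha_{L-1}>u_0$, there is $u'\le u$ with $u'<\alpha_{L-1}$ and $R(u')\le\sqrt n$. Then $(L-1)Q(u)\le R(u')\le\sqrt n$. This proves \eqref{vtail}.

\smallskip
\noindent{\it Step 4. Conclusion.} For $0\le m\le n$, set
\[
h_0^{(m)}=\chi_m(v_0)-g_0^2\wedge m,\qquad\ell_0^2=1+\max(|v_0|,g_0^2).
\]
By \eqref{dtail}, \eqref{gsq}, \eqref{v}, \eqref{drift} and \eqref{vtail}, condition \eqref{H1} holds for $m\le n$ with $\rho_m=C\bar\rho_m$, where $C$ is an absolute constant. The first part of \eqref{H2} is clear. The second part holds for $m<8$ and $C$ large, since then $J(x_m)\ge1/4$. For $m\ge8$, $4\ell_i^2\ge m$ implies $\max(|v_i|,g_i^2)\ge m/8$, and we apply \eqref{maxi} to $v$ and to $g$, together with \eqref{vtail} and \eqref{gtail}.

For $m>n$, define $h^{(m)}$ by the same construction with $n$ replaced by $m$. Then \eqref{H1} holds with $\rho_m=CJ(x_m)$. Since $p>1$,
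\[
\sum_{m=1}^nm^{(p-3)/2}\one_{R>x_m}\lesssim(R\wedge\sqrt n)^{p-1},
\]
and for $p>2$ we have $\sum_{m>n}m^{p/2-2}\one_{R>x_m}\lesssim R^{p-2}\one_{R>x_n}$. Hence $\Theta\lesssim{\mathcal I}$. Proposition \ref{mart} and \eqref{cob} give $n^{p/2}{\mathcal C}_p(n)\lesssim{\mathcal I}$. \qed

\subsection{Proof of Theorem \ref{lower}}

We build orthogonal signs whose sums stay close to a coarse lattice. Pairwise independent sequences have long served as counterexamples to the CLT, see \cite{Br}.

\smallskip
\noindent{\it Blocks.} For $s=2,4,8,\dots$, define a law $\nu_s$ on $\{-1,1\}^s$ recursively. With probability $1/(s-1)$, the word is $\pm(1,\dots,1,-1,\dots,-1)$, with two halves of equal length and a fair sign, and its interval of indices is called a \emph{cell}. Otherwise its two halves are independent with law $\nu_{s/2}$. By induction, the letters are centered and the product of two distinct letters has mean $-1/(s-1)$.

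A \emph{block} of length $l\in\{1,2,4,\dots\}$ is, with probability $1/l$, a single cell carrying a constant fair sign. Otherwise it has law $\nu_l$. Its letters are centered and orthogonal, and the sum over each cell belongs to $l\Z$. Say that a dyadic subinterval of length $s$ is \emph{reached} if the recursion fills it with a word of law $\nu_s$. By descending induction, this has probability $1-1/s$. In particular, a given index lies in a cell of length greater than $8$ with probability at most $1/8$.

\smallskip
\noindent{\it The sequence.} Let $(\pi_l)$ be the probability on the powers of two proportional to $(l\theta_l)$. Let $L_l$ be a multiple of $l$, chosen below, with $L_1=1$. A \emph{run} of type $l$ consists of $L_l/l$ independent blocks of length $l$. Concatenate iid runs, of type $l$ with probability proportional to $\pi_l/L_l$, and let $(\eps_k)$ be the stationary version of the resulting sequence. Write $Z_k=(l,t)$ if $k$ is the $t$-th index of a run of type $l$. Then $\PP(Z_0=(l,t))=\pi_l/L_l$.

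Choose algebraically independent numbers $a_z\in(1,2)$, one for each state $z$. Given all of the above, let the $\eta_k$ be independent and centered with values in $\{a_{Z_k},-1/a_{Z_k}\}$. They have conditional variance one. Set
\[
X_k=\eps_k+(\eta_k-\eta_{k-1})/100 .
\]
Then $\sigma^2=1$. The variables $Z_k,\eta_k,\eta_{k-1}$ and the word of the current run form a Markov chain of the announced kind. Moreover $X_0$ determines $Z_0$: either $\eta_0\ne\eta_{-1}$, and $X_0$ determines $\eta_0$ by algebraic independence, or $Z_0=Z_{-1}=(1,1)$.

\smallskip
\noindent{\it The coefficients.} Let ${\mathcal G}\supset\F_0$ be generated by the whole process $Z$, by $(\eta_i)_{i\le0}$, and by the choices made for the intervals that contain a nonpositive index. Let $j>i\ge k\ge2$. The $\eta$'s only add constants to the conditional moments of order at most two. So it is enough to bound $\E(\eps_i|{\mathcal G})$ and $\E(\eps_i\eps_j|{\mathcal G})$.

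Both vanish unless $0$ and $i$ lie in the same block, which then has length $l>k$. In that case, let $I$ be the largest dyadic subinterval containing $i$ but not $0$, so that $|I|>k/2$. The event that $I$ is reached belongs to ${\mathcal G}$, and on it both conditional expectations are at most $1/(|I|-1)$ in absolute value. Given $Z$, their $\LL^1$ norms are thus at most $2/|I|$. By monotonicity and \eqref{reg},
\[
\theta(k)\le\frac4k\sum_{l>k}\pi_l\ll\theta_k+\frac1k\sum_{j\ge k}\theta_j\ll\theta_k .
\]

\noindent{\it The cost.} Let $N$ have law $G_n$, be independent of $\F_0$, and satisfy $\E|S_n-N|^p=n^{p/2}{\mathcal C}_p(n)$. By unimodality, $\PP({\rm dist}(N,l\Z)\le x)\le4x/(l\wedge\sqrt n)$. So ${\rm dist}(N,l\Z)\ge(l\wedge\sqrt n)/8$ with probability at least $1/2$, also conditionally on $Z_0$. Since ${\rm dist}(S_n,\Z)\le3/100$, we get $\E|S_n-N|^p\gg1$.

Next condition on $Z_0=(l,t)$ with $t+n\le L_l$. With probability at least $3/4$, the cells containing $1$ and $n$ have length at most $8$, and then ${\rm dist}(S_n,l\Z)\le17$. Hence $|S_n-N|\ge(l\wedge\sqrt n)/8-17$ with conditional probability at least $1/4$. The two bounds together give
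\begin{equation}\label{low}
\E|S_n-N|^p\gg1+\sum_{l:\,L_l\ge2n}\pi_l\,(l\wedge\sqrt n)^p .
\end{equation}
Let $\Sigma_n=\sum_l\pi_l(l\wedge\sqrt n)^p$. By monotonicity and \eqref{reg},
\[
\Sigma_n\gg\sum_{k\ge1}(k\wedge\sqrt n)^p\theta_k\gg\sum_{k\ge1}k^{r-2}(k\wedge\sqrt n)^{p\wedge2}\theta_k .
\]
If $\Sigma_n$ is bounded, we are done. Otherwise $\Sigma_n\uparrow\infty$, and for $l\ge2$ we choose $L_l$ so large that $\Sigma_n\ge2l^p$ whenever $2n>L_l$. The terms of $\Sigma_n$ missing from \eqref{low} then add up to at most $1+\Sigma_n/2$, and the theorem follows. \qed

\subsection{Proof of Proposition \ref{pone}}

Here $c$ denotes positive absolute constants. Let $l$ be a large integer, $n=\lceil l^{5/2}\rceil$, and let $\mu$ be the centered law on $\{l,-1/l\}$. It has variance $1$ and third moment $l-1/l$. Define a martingale $(V_t)_{0\le t\le2n}$, with $V_0=0$, as follows. Given the past, $V_{t+1}-V_t$ has law $\mu$ if $n\le t<n+l^2$ and $|V_t|\le3l$, and law $G_1$ otherwise.

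Let $\nu$ be the number of steps of the first kind. Since $\PP(|V_n|\le l)\ge cl/\sqrt n$, Chebyshev's inequality gives $\E\nu\ge cl^3/\sqrt n$. So $\beta:=l\,\E\nu/n\ge1$ for large $l$. Let $(X_k)$ be the concatenation of iid copies of the increments of $V$, with a uniform phase, and let $\F_0$ be generated by the phase and $(X_k)_{k\le0}$. Then $\E_0(X_1)=0$, $\E_0(X_1^2)=1$ and $\E|X_0|^3\le2+\beta\le3\beta$.

Suppose that time $0$ is the $j$-th step of its period, with $9l^2\le j\le n$, and put $\lambda=j^{-1/2}$. Then $S_n=V_{j+n}-V_j$, and by telescoping
\[
e^{{\rm i}\lambda V_j}\big(\E_0e^{{\rm i}\lambda S_n}-e^{-n\lambda^2/2}\big)
=\big(\hat\mu(\lambda)-e^{-\lambda^2/2}\big)\sum_{t=n}^{n+l^2-1}e^{-\lambda^2(j+n-t-1)/2}\,\E_0\big(e^{{\rm i}\lambda V_t}\one_{|V_t|\le3l}\big).
\]
As $3l\lambda\le1$, the sum has real part at least $c\,\E_0\nu$, and $|{\rm Im}\,\hat\mu(\lambda)|\ge l\lambda^3/12$. The function $x\mapsto e^{{\rm i}\lambda x}$ is $\lambda$-Lipschitz, so $W_1(P_{S_n|\F_0},G_n)\ge c\,l\,\E_0(\nu)/j$. Averaging over the phase,
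\[
\sqrt n\,{\mathcal C}_1(n)\ge c\beta\sum_{j=9l^2}^n\frac1j\ge c\,(\log l)\,\E|X_0|^3 ,
\]
and $l$ is arbitrarily large. \qed

\section{Annex: maximal regularity for the heat semigroup}\label{s5}

\begin{Lemma}\label{maxreg}
Let $1<q<\infty$ and let $\psi_1,\dots,\psi_n$ be continuous functions of polynomial growth. Then
\[
\sum_{i=0}^{n-1}\E\Big|\sum_{k=i+1}^n(\Pi_{k-i}\psi_k)''(B_i)\Big|^q\le C_q\sum_{k=1}^n\E|\psi_k(B_k)|^q .
\]
\end{Lemma}

\begin{proof}
Let $O_ug(z)=\E g(e^{-u/2}z+\sqrt{1-e^{-u}}\,B_1)$ be the Ornstein--Uhlenbeck semigroup, ${\mathcal L}$ its generator, and $\|\cdot\|_q$ the norm of $\LL^q(G_1)$. We use two classical theorems, both valid for $1<q<\infty$.
\begin{itemize}
\item Lamberton \cite{Lam}: if ${\mathcal A}$ generates a self-adjoint semigroup on $\LL^2$ that contracts every $\LL^c$, $1\le c\le\infty$, then the map $F\mapsto\big(\tau\mapsto{\mathcal A}\int_0^\tau e^{(\tau-u){\mathcal A}}F(u)\,du\big)$ is bounded on $\LL^q(\R_+;\LL^q)$.
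\item Meyer \cite{Mey}: $\|g''\|_q\le C_q\|(I-{\mathcal L})g\|_q$.
\end{itemize}
Take ${\mathcal A}={\mathcal L}-I$, and reverse and translate time. We find that
\[
F\mapsto\Big(\tau\mapsto\int_0^\infty e^{bu}\,\big(O_uF(\tau+u)\big)''\,du\Big)
\]
is bounded on $\LL^q(\R;\LL^q(G_1))$ for $b=-1$. By \eqref{heat}, $\|(O_ug)''\|_q\le C_q(e^u-1)^{-1}\|g\|_q$. For $b=1-1/q$ the function $(e^{bu}-e^{-u})/(e^u-1)$ is integrable on $\R_+$, so the operator is also bounded for this $b$. Apply it to $F(\tau)(z)=e^{\tau/q}\psi(e^\tau,e^{\tau/2}z)$ and change variables to $t=e^\tau$, $t'=e^{\tau+u}$. This gives
\[
\int_0^\infty\E\Big|\int_t^\infty\big(\Pi_{t'-t}\psi(t',\cdot)\big)''(B_t)\,dt'\Big|^qdt\le C_q\int_0^\infty\E|\psi(t,B_t)|^q\,dt .
\]
Choose $\psi(t,\cdot)=\Pi_{k-t}\psi_k$ for $k-1<t\le k\le n$, and $\psi(t,\cdot)=0$ for $t>n$. By Jensen's inequality, the right-hand side is at most $C_q\sum_k\E|\psi_k(B_k)|^q$. For $i<t<i+1$, the conditional expectation of the inner integral given $B_i$ is
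\[
\sum_{k>i}(\Pi_{k-i}\psi_k)''(B_i)-(t-i)(\Pi_1\psi_{i+1})''(B_i).
\]
By \eqref{heat}, $\E|(\Pi_1\psi_{i+1})''(B_i)|^q\le C_q\,\E|\psi_{i+1}(B_{i+1})|^q$. The lemma follows from the conditional Jensen inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} Bennett, C. and Sharpley, R. (1988). {\it Interpolation of Operators}. Academic Press.
\bibitem{Bob18} Bobkov, S. G. (2018). Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances. {\it Probab. Theory Related Fields} {\bf 170}, 229--262.
\bibitem{Br} Bradley, R. C. (1989). A stationary, pairwise independent, absolutely regular sequence for which the central limit theorem fails. {\it Probab. Theory Related Fields} {\bf 81}, 1--10.
\bibitem{DGM10} Dedecker, J., Gou\"ezel, S. and Merlev\`ede, F. (2010). Some almost sure results for unbounded functions of intermittent maps and their associated Markov chains. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 46}, 796--821.
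\bibitem{DMR09} Dedecker, J., Merlev\`ede, F. and Rio, E. (2009). Rates of convergence for minimal distances in the central limit theorem under projective criteria. {\it Electron. J. Probab.} {\bf 14}, 978--1011.
\bibitem{DMR23} Dedecker, J., Merlev\`ede, F. and Rio, E. (2023). Quadratic transportation cost in the conditional central limit theorem for dependent sequences. {\it Ann. H. Lebesgue} {\bf 6}, 687--726. arXiv:2212.04287.
\bibitem{DR08} Dedecker, J. and Rio, E. (2008). On mean central limit theorems for stationary sequences. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 44}, 693--726.
\bibitem{Fa19} Fang, X. (2019). Wasserstein-2 bounds in normal approximation under local dependence. {\it Electron. J. Probab.} {\bf 24}.
\bibitem{FKS} Fang, X., Koike, Y. and Su, Z.-Y. (2026). Martingale central limit theorems in $p$-Wasserstein distance. arXiv:2609.11557.
\bibitem{Gor} Gordin, M. I. (1969). The central limit theorem for stationary processes. {\it Dokl. Akad. Nauk SSSR} {\bf 188}, 739--741.
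\bibitem{HL} Hafouta, Y. and Lepp\"anen, J. (2026). Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences. arXiv:2610.30352.
\bibitem{Jir} Jirak, M. (2026). Optimal Cram\'er-type moderate deviation principles, optimal transport and weak dependence. arXiv:2612.02925.
\bibitem{Lam} Lamberton, D. (1987). \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$. {\it J. Funct. Anal.} {\bf 72}, 252--262.
\bibitem{LA} Liu, T. and Austern, M. (2022). Wasserstein-$p$ bounds in the central limit theorem under weak dependence. arXiv:2209.09377.
\bibitem{MR12} Merlev\`ede, F. and Rio, E. (2012). Strong approximation of partial sums under dependence conditions with application to dynamical systems. {\it Stochastic Process. Appl.} {\bf 122}, 386--417.
\bibitem{Mey} Meyer, P.-A. (1984). Transformations de Riesz pour les lois gaussiennes. {\it S\'eminaire de Probabilit\'es XVIII}, Lecture Notes in Math. {\bf 1059}, 179--193.
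\bibitem{Min} Minty, G. J. (1962). Monotone (nonlinear) operators in Hilbert space. {\it Duke Math. J.} {\bf 29}, 341--346.
\bibitem{Rio09} Rio, E. (2009). Upper bounds for minimal distances in the central limit theorem. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 45}, 802--817.
\bibitem{Rio17} Rio, E. (2017). {\it Asymptotic Theory of Weakly Dependent Random Processes}. Springer.
\bibitem{ZX} Zhang, Y. and Xie, Q. (2026). Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation. arXiv:2609.09480.
\end{thebibliography}

\end{document}
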